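\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=red, urlcolor=blue}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dd}{\mathsf{d}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Local smoothing by scaling]
{Local smoothing for the Dirac equation in an Aharonov--Bohm field by scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the local smoothing estimates of Cacciafesta and Fanelli for the massless Dirac equation in an Aharonov--Bohm field, endpoint included. It rests on dilation invariance and on a pointwise bound for functions of bounded energy, and uses no eigenfunction expansion and no special function. We obtain the exact range of exponents, which corrects the one originally stated in part of the angular channels.
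\end{abstract}

\maketitle

\section{Introduction}

The massless Dirac operator in an Aharonov--Bohm field of circulation $\alpha\in\R$ is given on $L^2(\R^2;\C^2)$ by
\[
\D_A=\sigma_1(-i\partial_1+A^1)+\sigma_2(-i\partial_2+A^2),
\qquad A(x)=\frac{\alpha}{|x|^2}(-x_2,x_1),
\]
with
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix}.
\]
It describes a particle of spin $1/2$ moving around an infinitely thin solenoid \cite{AB}. We are concerned with space-time bounds for the solution $u=e^{-it\D_A}f$ of
\begin{equation}\label{cauchy}
i\partial_tu=\D_Au,\qquad u(0)=f .
\end{equation}

Since $A$ scales like a derivative, it cannot be treated as a lower order term. Local smoothing for such critical perturbations was proved in \cite{BPST} for the inverse square potential, in \cite{CS} for the Dirac--Coulomb equation, and by Cacciafesta and Fanelli \cite{CF} for \eqref{cauchy}. The proof in \cite{CF} diagonalizes each radial operator by a Hankel-type transform and evaluates integrals of products of Bessel functions through hypergeometric functions. For the endpoint it imports a bound on Bessel functions, uniform in the order, which goes back to \cite{Stri}. The later works on this model that we know of \cite{CYZ,CDYZ,CDS,CDYZ2} are based on the same kind of transform. Here we show that local smoothing needs none of these tools.

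We first have to fix the self-adjoint realization. In polar coordinates, write
\begin{equation}\label{waves}
f(x)=\frac1{\sqrt{2\pi r}}\sum_{l\in\Z}
\begin{pmatrix}f_{l,1}(r)\,e^{il\theta}\\ f_{l,2}(r)\,e^{i(l+1)\theta}\end{pmatrix},
\qquad f_l\in L^2((0,\infty),dr)^2 .
\end{equation}
The $l$-th terms form a subspace $\HH_l$, the $l$-th \emph{channel}, which is invariant under $\D_A$. Set
\[
\kappa_l=\left|l+\alpha+\tfrac12\right|,\qquad \mu_0=\dist(\alpha,\Z).
\]
Defined on smooth functions with compact support in $\R^2\setminus\{0\}$, the operator is essentially self-adjoint in $\HH_l$ exactly when $\kappa_l\ge1/2$. For $\alpha\notin\Z$ this leaves one \emph{critical} channel, $-1<l+\alpha<0$, with a one-parameter family of extensions \cite{G,CDYZ}. We denote by $\D_A$ the distinguished extension of \cite{CDYZ}, whose domain is the least singular at the origin; it is constructed in Section \ref{ss:radial}. For a nonempty set $L\subset\Z$ we put $\HH_L=\bigoplus_{l\in L}\HH_l$ and $\kappa_L=\min_{l\in L}\kappa_l$.

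\begin{theorem}\label{main}
Let $\alpha\in\R$ and let $u$ solve \eqref{cauchy}. If $f\in\HH_L$ and
\begin{equation}\label{range}
\tfrac12<\gamma<\tfrac12+\kappa_L,
\end{equation}
then
\begin{equation}\label{est}
\big\||x|^{-\gamma}|\D_A|^{\frac12-\gamma}u\big\|_{L^2_tL^2_x}^2
\le4\pi\gamma\left(\frac{4}{2\gamma-1}+\frac{74}{2\kappa_L+1-2\gamma}\right)\|f\|_{L^2}^2 .
\end{equation}
At the endpoint, for every $f\in L^2$,
\begin{equation}\label{end}
\sup_{R>0}\frac1R\int_\R\int_{|x|\le R}|u|^2\,dx\,dt\le8\pi\|f\|_{L^2}^2 .
\end{equation}
\end{theorem}

As usual, \eqref{est} is proved for $f$ in the dense domain of $|\D_A|^{1/2-\gamma}$ and extended by continuity.

This is \cite[Theorem 1.1]{CF}, where $L=\{l:|l|\ge|\bar l|\}$, with one necessary correction. (We refer to the preprint of December 2016.) The condition stated there is $1/2<\gamma<1+|l+\alpha|$, while
\[
\tfrac12+\kappa_l=
\begin{cases}
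1+|l+\alpha|&\text{if } l+\alpha\ge0,\\
1-\mu_0&\text{if } -1<l+\alpha<0,\\
1+|l+1+\alpha|&\text{if } l+\alpha\le-1 .
\end{cases}
\]
The two conditions agree when $l+\alpha\ge0$. When $l+\alpha<0$ the one in \cite{CF} is too generous. For instance, if $\alpha=0$ and $l=-1$ it allows $\gamma=1$, although the second component of $u$ is then a radial free wave and $|x|^{-1}$ is not square integrable near $0$. The next result shows that Theorem \ref{main} contains every case in which the estimates are true, whichever extension is chosen.

\begin{proposition}\label{sharp}
Replace $\D_A$ by an arbitrary self-adjoint extension $H$.
\begin{enumerate}
\item If $\gamma\ge1/2+\kappa_l$, then \eqref{est} fails on $\HH_l$, with any constant.
\item If $H\ne\D_A$ and $\alpha\notin\frac12+\Z$, then in the critical channel both \eqref{end} and \eqref{est} fail, for all $\gamma>1/2$ and with any constant.
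\item If $\alpha\in\frac12+\Z$, then Theorem \ref{main} holds for $H$.
\end{enumerate}
\end{proposition}

Thus for general $L^2$ data the exact range is $1/2<\gamma<1-\mu_0$, and not $1/2<\gamma<1+\mu_0$ as in \cite[Corollary 1.2]{CF}. The discrepancy comes from the critical channel. The transform of \cite{CF} is built on the Bessel functions of orders $|l+\alpha|$ and $|l+1+\alpha|$, which in that channel solve the squared equation but not the first order system. The flow it represents is therefore generated by a different operator, whose square is the Friedrichs extension $H_A$ of $(-i\nabla+A)^2$, acting on each component. Our proof covers that flow too, and gives the range $1+\mu_0$ for it.

\begin{corollary}\label{fried}
Let $H$ be a self-adjoint operator which leaves each channel invariant and satisfies $H^2=H_A$. Then Theorem \ref{main} holds for $H$, with $\kappa_l$ replaced by $\frac12+\min\{|l+\alpha|,|l+1+\alpha|\}$. In particular \eqref{est} holds for all $f\in L^2$ when $1/2<\gamma<1+\mu_0$.
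\end{corollary}

\begin{remark}
The idea of the proof is as follows. In a fixed channel, let $K(r)$ be the diagonal of the kernel of the spectral projection onto energies $|E|<1$. By scaling, the diagonal for the band $a\le|E|<b$ is $bK(br)-aK(ar)$, and its integral over $(0,R)$ telescopes to $\int_{aR}^{bR}K$. So a bound on $K$, which is just a one-dimensional Sobolev inequality, shows that the mass in $\{r<R\}$ of a normalized state with energy in a band is $O(R)$ times the width of the band. This is Kato's criterion for \eqref{end}. The same computation with the weight $r^{-2\gamma}$ gives \eqref{est}.
\end{remark}

\begin{remark}
The ingredients are classical, and what we claim is only their combination. Lemma \ref{kato} is a form of Kato's criterion for smoothness \cite{K}; see \cite{FP} for its Schatten class versions. Lemma \ref{sob} is a variant of the radial lemma of Strauss \cite{Stra}. Determining a spectral density from homogeneity alone is a known device on nilpotent groups, see \cite{C}. Dilations are used to prove smoothing estimates in a different way, through commutators and resolvent bounds, in \cite{M,MY}.
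\end{remark}

\section{The setup: radial operators and energy bands}

This section contains the four lemmas from which Theorem \ref{main} follows. Here $\|\cdot\|$ is the norm of $L^2((0,\infty),dr)^2$.

\subsection{The radial operators}\label{ss:radial}

The map $f\mapsto(f_l)_{l\in\Z}$ in \eqref{waves} is unitary. Writing $\D_A$ in polar coordinates, one finds that it acts on $f_l$ as
\begin{equation}\label{radial}
-i\begin{pmatrix}0&\partial_r+\kappa/r\\ \partial_r-\kappa/r&0\end{pmatrix},
\qquad \kappa=l+\alpha+\tfrac12 .
\end{equation}
Exchanging the two components changes the sign of $\kappa$. We do so when $\kappa<0$, and thus have $\kappa=\kappa_l\ge0$ in every channel.

Fix $\kappa\ge0$, and let $T$ be the closure of $\partial_r+\kappa/r$ on $C_c^\infty(0,\infty)$. Then $T^*=-(\partial_r-\kappa/r)$ on its maximal domain, and
\[
\dd=\dd_\kappa=\begin{pmatrix}0&-iT\\ iT^*&0\end{pmatrix},
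\qquad \Dom\dd=\Dom T^*\oplus\Dom T,
\]
is a self-adjoint realization of \eqref{radial}, because $T$ is closed and densely defined. By definition, $\D_A=\bigoplus_l\dd_{\kappa_l}$.

Every $\varphi\in\Dom\dd$ is locally absolutely continuous on $(0,\infty)$, and with $\psi=i\dd\varphi$ we have
\begin{equation}\label{ode}
\varphi_1'-\frac\kappa r\varphi_1=\psi_2,\qquad
\varphi_2'+\frac\kappa r\varphi_2=\psi_1,\qquad
\varphi_2(r)=\int_0^r\Big(\frac sr\Big)^{\kappa}\psi_1(s)\,ds .
\end{equation}
The last formula holds for test functions and passes to the closure. It shows that $\varphi_2(0+)=0$. Also, $\dd$ has trivial kernel, since $r^\kappa\notin L^2$.

\begin{lemma}\label{sob}
For all $\varphi\in\Dom\dd$ and $r>0$, we have $|\varphi(r)|^2\le2\|\varphi\|\,\|\dd\varphi\|$.
\end{lemma}

\begin{proof}
Since $\kappa\ge0$, \eqref{ode} gives
\[
-(|\varphi_1|^2)'\le2|\varphi_1||\psi_2|,\qquad (|\varphi_2|^2)'\le2|\varphi_2||\psi_1| .
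\]
Integrate the first inequality over $(r,\infty)$, using $\liminf_{s\to\infty}|\varphi_1(s)|=0$, and the second over $(0,r)$, using $\varphi_2(0+)=0$. Then add and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Pointwise bounds on energy bands}

For $\lambda\ge0$ let $V_\lambda$ be the range of the spectral projection $\mathbf 1_{[0,\lambda)}(|\dd|)$, and let $B$ be the closed unit ball of $V_1$. Note that $i\dd$ maps $B$ into itself. Define
\[
p_j(r)=\sup_{\varphi\in B}|\varphi_j(r)|\quad(j=1,2),\qquad K=p_1^2+p_2^2 .
\]
By Lemma \ref{sob}, for every $\kappa\ge0$,
\begin{equation}\label{K4}
p_j\le\sqrt2,\qquad K\le4 .
\end{equation}

\begin{lemma}\label{band}
Let $0\le a<b$ and $\varphi\in V_b\ominus V_a$. Then
\begin{equation}\label{key}
|\varphi(r)|^2\le\big(bK(br)-aK(ar)\big)\|\varphi\|^2,
\end{equation}
where the term $aK(ar)$ is absent if $a=0$. Moreover, $r\,p_j(r)^2$ is nondecreasing.
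\end{lemma}

\begin{proof}
The unitary dilations $U_\lambda\varphi(r)=\lambda^{1/2}\varphi(\lambda r)$ satisfy $\dd U_\lambda=\lambda U_\lambda\dd$, so $V_\lambda=U_\lambda V_1$. Hence the functional $\varphi\mapsto\varphi_j(r)$ has squared norm $\lambda p_j(\lambda r)^2$ on $V_\lambda$. By Pythagoras' theorem, its squared norm on $V_b\ominus V_a$ is $bp_j(br)^2-ap_j(ar)^2$. This number is therefore nonnegative, and summing over $j$ gives \eqref{key}.
\end{proof}

The next lemma is needed only for \eqref{est}.

\begin{lemma}\label{origin}
For $0<r\le1$, we have $K(r)\le74\,r^{2\kappa}$.
\end{lemma}

\begin{proof}
Let $\varphi\in B$, so that $\psi=i\dd\varphi\in B$. By the last formula in \eqref{ode} and the monotonicity in Lemma \ref{band}, for all $r>0$,
\begin{equation}\label{p2}
p_2(r)\le\int_0^rp_1(s)\,ds\le p_1(r)\int_0^r\Big(\frac rs\Big)^{1/2}ds=2r\,p_1(r).
\end{equation}
Put $q(r)=r^{-\kappa}p_1(r)$. The first formula in \eqref{ode} now gives
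\begin{equation}\label{der}
|(r^{-\kappa}\varphi_1)'|=r^{-\kappa}|\psi_2|\le2r\,q(r).
\end{equation}
Integrating over $(r,1)$ and taking the supremum over $\varphi$, we get $q(r)\le\sqrt2+\int_r^12s\,q(s)\,ds$. Gronwall's lemma yields $q\le\sqrt2\,e$ on $(0,1]$, and so $K\le5p_1^2\le10e^2r^{2\kappa}\le74\,r^{2\kappa}$ there.
\end{proof}

\begin{remark}
For comparison with \cite{CF} only, we note that the Hankel transform would give
\[
K(r)=\frac1r\int_0^r\big(J_{\kappa-1/2}(s)^2+J_{\kappa+1/2}(s)^2\big)\,s\,ds .
\]
So the uniform Bessel bound quoted in \cite{CF} is a consequence of Lemma \ref{sob}.
\end{remark}

\subsection{From energy bands to the flow}

\begin{lemma}\label{kato}
Let $w\ge0$ be measurable and let $\gamma\ge1/2$. Suppose that
\begin{equation}\label{hyp}
\int_0^\infty w|\varphi|^2\,dr\le M\,(b^{2\gamma}-a^{2\gamma})\|\varphi\|^2
\end{equation}
whenever $0\le a<b$ and $\varphi\in V_b\ominus V_a$. Then, for $g\in\Dom|\dd|^{\gamma-1/2}$,
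\[
\int_\R\int_0^\infty w\,|e^{-it\dd}g|^2\,dr\,dt\le4\pi\gamma M\,\big\||\dd|^{\gamma-\frac12}g\big\|^2 .
\]
\end{lemma}

\begin{proof}
Fix $h>0$ and round each real number towards zero to a multiple of $h$. For $k\in\Z$ let $I_k$ be the set of numbers rounded to $kh$, and put
\[
g_k=\mathbf 1_{I_k}(\dd)g,\qquad u_h(t)=\sum_{k\in\Z}e^{-ikht}g_k .
\]
Then $g_k\in V_b\ominus V_a$ with $a=|k|h$ and $b=a+h$, and for $E\in I_k$ we have $b^{2\gamma}-a^{2\gamma}\le2\gamma h(|E|+h)^{2\gamma-1}$. Parseval's identity in $t$ and \eqref{hyp} give
\begin{align*}
\int_{-\pi/h}^{\pi/h}\int_0^\infty w|u_h|^2\,dr\,dt
&=\frac{2\pi}h\sum_{k}\int_0^\infty w|g_k|^2\,dr\\
&\le4\pi\gamma M\,\big\|(|\dd|+h)^{\gamma-\frac12}g\big\|^2 .
\end{align*}
By the spectral theorem $\|u_h(t)-e^{-it\dd}g\|\le h|t|\,\|g\|$. Hence $u_h\to e^{-it\dd}g$ almost everywhere along a sequence $h\to0$, and Fatou's lemma concludes the proof.
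\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{main}}

The weights are radial, so both sides of \eqref{est}, and of \eqref{end} for fixed $R$, are sums over the channels. It is therefore enough to work with one operator $\dd=\dd_\kappa$. We obtain \eqref{hyp} by integrating \eqref{key} against the weight.

For \eqref{end}, take $w=\mathbf 1_{(0,R)}$. By \eqref{K4},
\[
\int_0^R\big(bK(br)-aK(ar)\big)\,dr=\int_{aR}^{bR}K(s)\,ds\le4R\,(b-a).
\]
So \eqref{hyp} holds with $\gamma=1/2$ and $M=4R$, and Lemma \ref{kato} gives \eqref{end}.

For \eqref{est}, take $w=r^{-2\gamma}$, with $\gamma$ as in \eqref{range} and $\kappa\ge\kappa_L$. By \eqref{K4} and Lemma \ref{origin},
\[
M:=\int_0^\infty s^{-2\gamma}K(s)\,ds\le\frac4{2\gamma-1}+\frac{74}{2\kappa_L+1-2\gamma},
\]
and a change of variables gives
\[
\int_0^\infty r^{-2\gamma}\big(bK(br)-aK(ar)\big)\,dr=M\,(b^{2\gamma}-a^{2\gamma}).
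\]
So \eqref{hyp} holds, and Lemma \ref{kato} with $g=|\dd|^{1/2-\gamma}f_l$ gives \eqref{est}. \qed

\medskip

The remaining two proofs serve only to compare Theorem \ref{main} with the statement in \cite{CF}.

\subsection{Proof of Proposition \ref{sharp}}

We work in one channel, with $\kappa=\kappa_l$. If $g$ has bounded spectral support for $H$, then $g=\int\eta(t)e^{-itH}g\,dt$ for some Schwartz function $\eta$. By the Minkowski and Cauchy--Schwarz inequalities, \eqref{est} applied to $|H|^{\gamma-1/2}g$ would imply $r^{-\gamma}g\in L^2$, and \eqref{end} would imply $\int_0^R|g|^2\,dr=O(R)$. We exhibit functions $g$ which violate these conclusions.

Suppose first that $H=\dd_\kappa$ in this channel. The function $q$ in \eqref{der} is bounded on $(0,\infty)$, so $\lim_{r\to0}r^{-\kappa}g_1(r)$ exists for every $g\in B$. If all these limits were zero, \eqref{der} would give $q(r)\le\int_0^r2s\,q(s)\,ds$. Then $q=0$ by Gronwall's lemma and $V_1=\{0\}$ by \eqref{p2}, so that $V_\lambda=\{0\}$ for all $\lambda$, which is absurd. Hence some $g\in B$ satisfies $|g(r)|\ge cr^\kappa$ near $0$ with $c>0$, and $r^{-\gamma}g\notin L^2$ when $\gamma\ge1/2+\kappa$.

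Otherwise $\kappa<1/2$, and we use the standard description of the extensions \cite{G,CDYZ}. Every $\varphi$ in the maximal domain of \eqref{radial} satisfies
\[
\varphi(r)=(c_1r^\kappa,\,c_2r^{-\kappa})+O(r^{1/2})\qquad(r\to0),
\]
with $c_1,c_2$ continuous in the graph norm. The self-adjoint extensions are given by the conditions $(c_1,c_2)\in\C\,(\cos\vartheta,i\sin\vartheta)$, $\vartheta\in[0,\pi)$, and $\dd_\kappa$ corresponds to $\vartheta=0$. For $\vartheta\ne0$, the functional $c_2$ is not identically zero on $\Dom H$. Vectors of bounded spectral support form a core, so one of them satisfies $|g(r)|\ge cr^{-\kappa}$ near $0$. Then $r^{-\gamma}g\notin L^2$ for all $\gamma\ge1/2$, which completes the proof of (1). If $\kappa>0$, also $\int_0^R|g|^2\,dr\ge c^2R^{1-2\kappa}$ for small $R$, which proves (2).

Finally, if $\alpha\in\frac12+\Z$ the critical channel has $\kappa=0$. The constant unitary matrix $e^{i\vartheta\sigma_1}$ commutes with \eqref{radial} and with the weights, and carries $\dd_0$ to the extension with parameter $\vartheta$. This proves (3). \qed

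\subsection{Proof of Corollary \ref{fried}}

For $\kappa\ge1/2$, test functions form a core for $\dd_\kappa$, hence for $T^*$. So the upper block $TT^*$ of the diagonal operator $\dd_\kappa^2$ is the Friedrichs extension of $-\partial_r^2+\kappa(\kappa-1)r^{-2}$. In the $l$-th channel, $H^2$ is the direct sum of these blocks for $\kappa'=\frac12+|l+\alpha|$ and $\kappa''=\frac12+|l+1+\alpha|$.

Define $V_\lambda$ and $K$ with $H$ in place of $\dd$; they depend only on $H^2$. Then $V_\lambda=U_\lambda V_1$, and $K$ is the sum of the functions $p_1^2$ belonging to $\dd_{\kappa'}$ and $\dd_{\kappa''}$. By \eqref{K4} and the bound $q\le\sqrt2\,e$, we have $K\le4$, and $K(r)\le74\,r^{2\min\{\kappa',\kappa''\}}$ for $r\le1$. Lemmas \ref{band} and \ref{kato} and the proof of Theorem \ref{main} use nothing else about the operator, and apply unchanged. \qed

\end{document}
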